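\documentclass[12pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\one}{\mathbf 1}

\title{A necessary and sufficient condition for Bohr's formula on Euclidean and unbounded fractal spaces}
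\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition on a confining potential $V$ for Bohr's eigenvalue asymptotics to hold for $-\Delta+cV$ at every coupling $c>0$. The setting includes $\R^d$, fractafolds, fractal fields and infinite Sierpinski carpets. The condition says that the local zero-point energy is negligible on most of the classically allowed phase space. No regularity of $V$ is assumed. On spaces that are self-similar at all scales, no growth condition is needed for sums of eigenvalues, nor for the counting function if the spectral dimension exceeds two. In the remaining cases we use growth conditions much weaker than doubling. For doubling potentials on $\R^d$, the condition characterizes the Weyl law for the single operator $-\Delta+V$. As an application we determine the Weyl ratio of harmonic oscillators on periodic blow-ups of the Sierpinski gasket.
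\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we characterize the confining potentials $V$ for which the eigenvalues of $-\Delta+V$ obey Bohr's formula. In $\R^d$ this formula, also called the classical Weyl law, reads
\begin{equation}\label{eq:classical}
\#\{\lambda_i(-\Delta+V)<\lambda\}\sim (2\pi)^{-d}\omega_d\int_{\R^d}(\lambda-V(x))_+^{d/2}\,dx\qquad(\lambda\to\infty),
\end{equation}
where $\omega_d$ is the volume of the unit ball. On a fractal, the power under the integral is replaced by the leading term of the counting function of one cell, which may oscillate log-periodically.

We begin with what is known. Write $F(\lambda)$ for the measure of $\{V\le\lambda\}$, and call $V$ \emph{doubling} if $F(2\lambda)\le CF(\lambda)$ for large $\lambda$.

\begin{enumerate}[label=\Roman*.]
\item \emph{Doubling potentials.} Rozenblum \cite{Roz} proved \eqref{eq:classical} for doubling potentials under weak continuity conditions. Dai and Yan \cite{DY} relaxed these to an integral oscillation condition, and treated manifolds of bounded geometry. Some condition is needed, by examples in \cite{OS,Roz,DY}.

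\item \emph{Beyond doubling.} For slowly growing potentials on the line see \cite{HM}. Braverman, Dai and Yan \cite{BDY} recently proved \eqref{eq:classical} on complete manifolds without doubling, under a uniform bound on the oscillation of $V$ in small balls. They ask whether the validity of \eqref{eq:classical} has a clean characterization.

\item \emph{Fractal spaces.} Chen, Molchanov and Teplyaev \cite{CMT} formulated Bohr's formula on spaces made of isometric cells. Let $F^\wedge$ and $F^\vee$ be the distribution functions of the cellwise supremum and infimum of $V$. Their condition is
\begin{equation}\label{eq:CMT}
F^\vee(\lambda)/F^\wedge(\lambda)\to1 .
\end{equation}
Ngai and Tang \cite{NT} treated self-similar measures with overlaps. On Sierpinski carpets, \cite{CMT} obtains only the Laplace transform of the formula. It leaves open the gasket tiling of \cite{HK}, and it answers only in part a question of Fan, Khandker and Strichartz \cite{FKS} on the harmonic oscillator.
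\end{enumerate}

These results give sufficient conditions. Our objective is a condition that is also necessary; to our knowledge none was available even in $\R^d$. At a point $x$ with $V(x)<\lambda$ the classical kinetic energy is $\lambda-V(x)$. Take a cell around $x$ whose size is a fixed multiple of the corresponding wavelength. We require that, for most $x$, the Neumann ground state energy of $(V-V(x))_+$ on this cell be negligible compared with $\lambda-V(x)$.

Several ingredients are borrowed. Local ground state energies are familiar from A.~M.~Molchanov's criterion for discreteness of the spectrum; see \cite{MS}. The cellular framework and its bracketing come from \cite{CMT}. The sufficiency proof follows the approximation scheme of Birman and Solomyak \cite{BS}. The necessity proof combines Cwikel's splitting of the Birman--Schwinger operator \cite{Cw} with homogenization at a small coupling, chosen by the pigeonhole principle. Section \ref{sec:Laplace} studies equality in Symanzik's proof of the Golden--Thompson inequality; see \cite{Simon}.

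The results have three limitations. First, necessity is proved from Bohr's formula at all couplings. We show that one coupling suffices for doubling potentials on $\R^d$, and we do not know whether it does in general. Second, in spectral dimension at most two our theorem on the counting function has a growth hypothesis. Example \ref{ex:wells} shows that this cannot simply be dropped. Third, our cells are self-similar, so general manifolds are not covered.

\section{Main results}

\subsection{Spectral asymptotics of $-\Delta+V$}

The model cell is a probability space $(K,\mu)$ with a Dirichlet form $(\cE_K,\cF^\vee)$ and a subspace $\cF^\wedge\subset\cF^\vee$. As in \cite{CMT}, $\vee$ stands for Neumann and $\wedge$ for Dirichlet conditions. The corresponding operators are $-\Delta^\vee$ and $-\Delta^\wedge$, and $N^{\rm b}(y)$ counts the eigenvalues of $-\Delta^{\rm b}$ that are at most $y$.

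\begin{assumption}[The cell]\label{ass:cell}
The operator $-\Delta^\vee$ has compact resolvent, and its kernel is the space of constants. The subspace $\cF^\wedge$ is closed in $\cF^\vee$ and dense in $L^2(K)$. If $f\in\cF^\wedge$, $h\in\cF^\vee$ and $|h|\le|f|$, then $h\in\cF^\wedge$.
\end{assumption}

Let $(K_\infty,\mu)$ be a space of infinite measure with a Dirichlet form $(\cE,\cF)$ and generator $\Delta$.

\begin{assumption}[Cellular decomposition]\label{ass:space}
There are $m\ge2$, $\tau>1$ and $k_0\in\{0,-\infty\}$, and for each integer $k\ge k_0$ a countable measurable partition $\cQ_k$ of $K_\infty$ into \emph{cells of level} $k$, such that $\cQ_{k+1}$ refines $\cQ_k$. Each $Q\in\cQ_k$ is the image of $K$ under an isomorphism $\phi_Q$ (modulo null sets) that multiplies measure by $m^{-k}$. Transport $\cF^{\rm b}$ to $\cF^{\rm b}_Q$, and put $\cE_Q(f)=(\tau/m)^k\cE_K(f\circ\phi_Q)$. For disjoint cells $Q_i$ we require:
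\begin{enumerate}[label=(C\arabic*)]
\item If $f\in\cF$, then $f|_{Q_i}\in\cF_{Q_i}^\vee$ and $\sum_i\cE_{Q_i}(f)\le\cE(f)$. The same holds with $(\cE_Q,\cF_Q^\vee)$ in place of $(\cE,\cF)$ when all $Q_i$ lie in a cell $Q$.
\item If finitely many $f_i\in\cF_{Q_i}^\wedge$ are extended by zero, then $\sum_if_i\in\cF$ and $\cE(\sum_if_i)=\sum_i\cE_{Q_i}(f_i)$.
\end{enumerate}
\end{assumption}

Thus eigenvalues on a cell of level $k$ are $\tau^k$ times those on $K$. We put $\theta=d_s/2=\log m/\log\tau$. The case $k_0=-\infty$ covers $\R^d$ and blow-ups, and $k_0=0$ covers periodic fractafolds and fractal fields.

\begin{assumption}[Weak Weyl asymptotics]\label{ass:Weyl}
There is a nondecreasing right-continuous function $W$ on $\R$, positive exactly on $(0,\infty)$ and satisfying $W(\tau y)=mW(y)$, such that for every $\eps>0$ and all large $y$,
\[
(1-\eps)W((1-\eps)y)\le N^\wedge(y)\le N^\vee(y)\le(1+\eps)W((1+\eps)y).
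\]
\end{assumption}

\begin{remark}\label{rem:Weyl}
By monotonicity it is enough that $m^{-n}N^{\rm b}(\tau^ny)\to W(y)$ at the continuity points of $W$. By the continuity theorem for Laplace transforms \cite[\S XIII.1]{Feller}, this holds if both heat traces equal $t^{-\theta}(G(\log t)+o(1))$ as $t\downarrow0$, with one positive $(\log\tau)$-periodic function $G$.
\end{remark}

For a potential $V$ and $\gamma\in\{0,1\}$ put
\[
F(\lambda)=\mu\{V\le\lambda\},\qquad M_\gamma(\lambda)=\int(\lambda-V)_+^{\theta+\gamma}\,d\mu .
\]

\begin{assumption}[The potential]\label{ass:V}
The function $V\ge0$ is integrable on each cell, and $F(\lambda)<\infty$ for all $\lambda$. If $k_0=0$, we also assume that $M_1(\lambda+1)\sim M_1(\lambda)$.
\end{assumption}

The last requirement makes bounded kinetic energies negligible; at such energies $W$ need not describe a space with $k_0=0$. Assumptions \ref{ass:cell}--\ref{ass:Weyl} and \ref{ass:V} are in force throughout. The form sum $-\Delta+V$ has discrete spectrum, by Lemma \ref{lem:CLR} below. Define
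\[
N_0(V,\lambda)=\#\{\lambda_i<\lambda\},\qquad N_1(V,\lambda)=\sum_i(\lambda-\lambda_i)_+ .
\]
With $W_0=W$ and $W_1(y)=\int_0^yW$, let
\[
g^\rho_\gamma(V,\lambda)=\int W_\gamma\big(\rho(\lambda-V)\big)\,d\mu,\qquad g_\gamma=g_\gamma^1 .
\]

\begin{definition}\label{def:Bohr}
\emph{Bohr's formula of order $\gamma$} holds for $V$ if, for every $\eps>0$ and all large $\lambda$,
\begin{equation}\label{eq:Bohr}
(1-\eps)\,g_\gamma^{1-\eps}(V,\lambda)\le N_\gamma(V,\lambda)\le(1+\eps)\,g_\gamma^{1+\eps}(V,\lambda).
\end{equation}
It holds \emph{at all couplings} if it holds for $cV$ for every $c>0$. If no order is mentioned, $\gamma=0$.
\end{definition}

When $W_\gamma$ is continuous, as in $\R^d$ or for $\gamma=1$, \eqref{eq:Bohr} says exactly that $N_\gamma\sim g_\gamma$. The slack in $\rho$ allows for the jumps of $W$ on spaces such as the gasket. Lemma \ref{lem:exact} removes it for the usual potentials.

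For a cell $Q$ and $w\ge0$, the Neumann ground state energy is
\[
e_Q(w)=\inf\Big\{\cE_Q(f)+\int_Qwf^2\,d\mu:\ f\in\cF_Q^\vee,\ \int_Qf^2\,d\mu=1\Big\}.
\]
For $y>0$ let $Q(x,y)$ be the cell of level $\max(\lfloor\log_\tau y\rfloor,k_0)$ containing $x$. Its size is the wavelength at energy $y$. The \emph{zero-point energy} at $x$ on this scale is
\[
z(x,y)=e_{Q(x,y)}\big((V-V(x))_+\big).
\]

\begin{definition}
Write $u=(\lambda-V)_+$. The potential satisfies \emph{condition} $(Z_\gamma)$ if for all $\delta,\eps>0$,
\[
\int_{\{x:\ u(x)>0,\ z(x,\delta u(x))>\eps u(x)\}}u^{\theta+\gamma}\,d\mu=o(M_\gamma(\lambda))\qquad(\lambda\to\infty).
\]
It is \emph{tempered} if there are $C$ and $a(\lambda)>0$ such that, for large $\lambda$,
\begin{equation}\label{eq:temp}
M_1(\lambda+a(\lambda))\le C\,a(\lambda)M_0(\lambda).
\end{equation}
\end{definition}

Doubling potentials are tempered, with $a=\lambda$. So are those with $F(\lambda)\asymp\exp(\lambda^\alpha)$ for any $\alpha>0$, with $a=\lambda^{1-\alpha}$, and those with $F(\lambda)\asymp\exp(e^\lambda)$, with $a=e^{-\lambda}$.

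\begin{theorem}[Bohr's formula]\label{thm:main}
Suppose that either
\begin{enumerate}[label=(\roman*)]
\item $d_s>2$ and $k_0=-\infty$, or
\item $V$ is tempered.
\end{enumerate}
Then Bohr's formula holds for $V$ at all couplings if and only if $V$ satisfies $(Z_0)$.
\end{theorem}

In $\R^d$ with $d\ge3$, this applies to every $V\ge0$ in $L^1_{\rm loc}$ whose sublevel sets have finite measure. For doubling potentials the criterion simplifies. We write $\av fQ$ for the mean of $f$ over $Q$, and $|Q|=\mu(Q)$.

\begin{theorem}[Doubling potentials]\label{thm:doubling}
For doubling $V$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Bohr's formula holds for $V$ at all couplings.
\item For all $\delta,\eps>0$, \ $\mu\{x:V(x)\le\lambda,\ z(x,\delta\lambda)>\eps\lambda\}=o(F(\lambda))$.
\end{enumerate}
If $d_s<2$, they are equivalent to a condition on mean oscillations:
\begin{enumerate}[label=(\alph*),start=3]
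\item For all $\delta,\eps>0$, \ $\mu\{x:V(x)\le\lambda,\ \av{(V-V(x))_+}{Q(x,\delta\lambda)}>\eps\lambda\}=o(F(\lambda))$.
\end{enumerate}
If $K_\infty=\R^d$, they are equivalent to:
\begin{enumerate}[label=(\alph*),start=4]
\item The Weyl law \eqref{eq:classical} holds for the single operator $-\Delta+V$.
\end{enumerate}
\end{theorem}

\subsection{Integrated version}

For sums of eigenvalues, neither (i) nor (ii) is needed.

\begin{theorem}[Integrated Bohr's formula]\label{thm:int}
We have $N_1(cV,\lambda)\sim g_1(cV,\lambda)$ for every $c>0$ if and only if $V$ satisfies $(Z_1)$.
\end{theorem}

The formula of order $0$ implies that of order $1$ by integration in $\lambda$. Hence $(Z_1)$ is always necessary for Bohr's formula at all couplings.

\subsection{Application of the main results}

Let $\Psi_1,\Psi_2,\Psi_3$ be the contractions defining the Sierpinski gasket $SG$. For a word $\mathbf i=i_1i_2\dots$ that is not eventually constant, let $SG_\infty^{\mathbf i}=\bigcup_n\Psi_{i_1}^{-1}\circ\dots\circ\Psi_{i_n}^{-1}(SG)$. Here $m=3$ and $\tau=5$. Following \cite{FKS}, a \emph{harmonic oscillator potential} is a confining solution $V\ge0$ of $\Delta V=1$. The Weyl ratio of $-\Delta+V$ is the subject of \cite[Problem 8-3 and Conjecture 8-4]{FKS}. In \cite{CMT} it is reduced to Bohr's formula, but \eqref{eq:CMT} could not be verified there for general words.

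\begin{theorem}[Harmonic oscillator]\label{thm:osc}
For any such word and any doubling harmonic oscillator potential, $N_0(V,\lambda)\sim g_0(V,\lambda)$. If $\mathbf i$ has period $P$ and $F(\lambda)=O(\lambda^{d_s/2})$, then
\[
N_0(V,\lambda)=\lambda^{d_s}\big(\Gamma(\lambda)+o(1)\big),
\]
where $\Gamma$ is positive and continuous, $\Gamma(5^P\lambda)=\Gamma(\lambda)$, and $\Gamma$ depends only on $\mathbf i$.
\end{theorem}

Sections \ref{sec:suff} and \ref{sec:nec} prove the two directions of Theorems \ref{thm:main}(i) and \ref{thm:int}. Section \ref{sec:dist} treats tempered and doubling potentials, and Section \ref{sec:Laplace} treats a single coupling in $\R^d$. Section \ref{sec:ex} contains the examples and the proof of Theorem \ref{thm:osc}.

\section{The general Bohr's formula}\label{sec:suff}

In this section and the next, either $\gamma=1$, or else $\gamma=0$, $\theta>1$ and $k_0=-\infty$. Thus $p:=\theta+\gamma>1$. We write
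\[
U=\lambda-V,\qquad u=U_+,\qquad M=\int u^p,\qquad s_*=\tau^{k_0}\in\{0,1\},
\]
and $E_k$ for the conditional expectation with respect to $\cQ_k$. Note that $W_\gamma(\tau y)=\tau^pW_\gamma(y)$, so that $W_\gamma(y)\asymp y_+^p$. If $k_0=0$, Assumption \ref{ass:V} gives
\begin{equation}\label{eq:shift}
F(\lambda)+M_0(\lambda)\le C\big(M_1(\lambda+1)-M_1(\lambda)\big)=o(M_1(\lambda)).
\end{equation}
In that case a fixed shift of $\lambda$ changes $g_1^\rho$ by only $o(M_1)$.

\subsection{Basic estimates}

Let $n(h)$ be the largest dimension of a subspace on whose nonzero elements $\cE(f)<\int hf^2$. Put $\cN_0(h)=n(h)$ and $\cN_1(h)=\int_0^\infty n(h-s)\,ds$. Then $N_\gamma(cV,c\lambda)=\cN_\gamma(cU)$. The quantity $n(ch)$ increases with $h$ and with $c>0$. Splitting $\cE=(1-\eps)\cE+\eps\cE$ gives
\begin{equation}\label{eq:split}
\cN_\gamma(h+r)\le\cN_\gamma\big(h/(1-\eps)\big)+\cN_\gamma(r/\eps).
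\end{equation}
The spectral gap of $-\Delta^\vee$ and (C1) give the Poincar\'e inequality
\begin{equation}\label{eq:P}
\|f-E_kf\|_2^2\le C_P\tau^{-k}\cE(f),
\end{equation}
and the same inequality inside each cell.

We quote the Cwikel--Lieb--Rozenblum bound for Markov generators \cite{LS,FLS}. Suppose $A\ge0$ generates a symmetric sub-Markovian semigroup with $\|e^{-tA}\|_{1\to\infty}\le C_0t^{-q}$ for all $t>0$, where $q>1$. Then for $r\ge0$ the operator $A-r$ has at most $C(q)C_0\int r^q$ negative eigenvalues.

\begin{lemma}\label{lem:CLR}
Let $r\ge0$.
\begin{enumerate}[label=(\alph*)]
\item If $q>1$, $q\ge\theta$ and $s\ge s_*$, then $n(r-s)\le C_q\,s^{\theta-q}\int r^q$, where $s^0=1$.
\item $\cN_\gamma(r-2s_*)\le C\int r^p$.
\item If $k_0=-\infty$ and $H=-\Delta+w$ with $w\ge0$, then $\|r^{1/2}\one_{[0,t)}(H)\|_{\rm HS}^2\le Ct^\theta\int r$.
\end{enumerate}
\end{lemma}

\begin{proof}
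By \eqref{eq:P}, $\|f\|_2^2\le C_P\tau^{-k}\cE(f)+m^k\|f\|_1^2$. Optimizing in $k$ gives the Nash inequality
\[
\|f\|_2^{2+2/\theta}\le C\big(\cE(f)+s_*\|f\|_2^2\big)\|f\|_1^{2/\theta}.
\]
It also holds for the form of $H$. By Nash's argument \cite[Theorem 2.1]{CKS}, $\|e^{-tH}\|_{1\to\infty}\le C\max(t^{-\theta},s_*)$. This gives (c). It also gives $\|e^{-t(-\Delta+s)}\|_{1\to\infty}\le Cs^{\theta-q}t^{-q}$, and hence (a).

For $\gamma=0$, (b) is a case of (a). For $\gamma=1$, choose $\max(1,\theta)<q<p$. For $s\ge2s_*$, part (a) gives $n(r-s)\le Cs^{\theta-q}\int(r-s/2)_+^q$. Integrate in $s$.
\end{proof}

For $T\ge1$, define $e_Q^T$ like $e_Q$, with $T\cE_Q$ in place of $\cE_Q$.

\begin{lemma}\label{lem:gs}
If $Q\in\cQ_k$ and $e^T_Q(w)<e$, there is $\phi\in\cF_Q^\vee$ with $0\le\phi\le1$ and
\[
T\cE_Q(\phi)+\int_Qw\phi^2\le e|Q|,\qquad \av{(1-\phi)^2}Q\le\frac{2C_Pe}{T\tau^k}.
\]
In particular, suppose $e_Q(w)\le\eta\tau^k$ with $\eta\le1$. Then $\mu(Q\cap\{w>\sqrt\eta\,\tau^k\})\le C\sqrt\eta\,|Q|$. If also $\eta m^L$ is small enough, then $e_{Q'}(w)\le4m^L\eta\tau^k$ for every cell $Q'\subset Q$ of level $k+L$.
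\end{lemma}

\begin{proof}
Take $f\ge0$ with $\av{f^2}Q=1$ and $T\cE_Q(f)+\int_Qwf^2\le e|Q|$. Then
\[
\av{(1-f)^2}Q=2(1-\av fQ)\le2(1-\av fQ^2)\le2C_Pe/(T\tau^k).
\]
Put $\phi=\min(f,1)$. For the last two claims take $T=1$ and $e=2\eta\tau^k$. The first follows from Chebyshev's inequality, applied on $\{\phi\ge1/2\}$ and to its complement. For the second, use $\phi$ as a test function on $Q'$, where $\av{\phi^2}{Q'}\ge1/2$.
\end{proof}

\begin{lemma}\label{lem:obst}
Given $c,Y>0$, there is $\eta>0$ with the following property. If $w\ge0$ and $e_K(w)\le\eta$, then adding $cw$ to $-\Delta^\wedge$ raises each eigenvalue in $[0,Y]$ by less than $1$.
\end{lemma}

\begin{proof}
Let $e_K(w_n)\to0$, and take $\phi_n$ from Lemma \ref{lem:gs}. For $\psi\in\cF^\wedge$ with $0\le\psi\le1$, put $\psi_n=\min(\psi,\phi_n)\in\cF^\wedge$. Then $\psi_n\to\psi$ in $L^2$ and $\int w_n\psi_n^2\to0$. By the Markov property, $\cE_K(\psi_n)\le\cE_K(\psi)+\cE_K(\phi_n)$. Hence $\psi_n\to\psi$ in the form norm. Such $\psi$ span a dense subspace of $\cF^\wedge$. By the min-max principle, each eigenvalue of $-\Delta^\wedge+cw_n$ converges to that of $-\Delta^\wedge$.
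\end{proof}

\subsection{Approximation by step functions}

\begin{proposition}\label{prop:box}
Assume $(Z_\gamma)$, and let $\Lambda\ge1$ and $\eps,\eta>0$. For all large $\lambda$ there are a family $\cB$ of disjoint cells and numbers $v_Q$ such that, for $Q\in\cB$ of level $k$,
\[
\Lambda\le\tau^{-k}v_Q\le\tau\Lambda,\qquad e_Q\big((v_Q-U)_+\big)\le\eta\tau^k,
\]
and the function $v=\sum_{Q\in\cB}v_Q\one_Q$ satisfies $\int|u-v|^p\le\eps M$.
\end{proposition}

\begin{proof}
We will choose $L$ large and then $\eta'$ small. Put $\delta=\tau^{-L}/\Lambda$ and $Q_x=Q(x,\delta u(x))$. Let $G$ be the set of $x$ with $\delta u(x)>s_*$ and $z(x,\delta u(x))\le\eta'\delta u(x)/\tau$. By $(Z_\gamma)$ and \eqref{eq:shift}, the integral of $u^p$ off $G$ is $o(M)$.

Let $\cG=\{Q_x:x\in G\}$. For $Q\in\cG$ of level $k$, put $v_Q=\sup\{u(x):x\in G,\ Q_x=Q\}$. Since $(V-V(x))_+=(u(x)-U)_+$, we have
\[
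\tau^k/\delta\le v_Q\le\tau^{k+1}/\delta,\qquad e_Q\big((v_Q-U)_+\big)\le\eta'\tau^k .
\]
By Lemma \ref{lem:gs}, $u\ge(1-\sqrt{\eta'})v_Q$ on all but a fraction $C\sqrt{\eta'}$ of $Q$. Each point lies in one cell of each level, so summing a geometric series gives
\begin{equation}\label{eq:sumG}
\sum_{Q\in\cG}|Q|v_Q^p\le2\sum_{Q\in\cG}v_Q^p\,\mu(Q\cap\{u\ge v_Q/2\})\le CM .
\end{equation}
Put $v^*=\sup_{Q\in\cG}v_Q\one_Q$. The levels in $\cG$ are bounded above, because $u\le\lambda$. Thus $v^*(x)=v_Q$ for the smallest $Q\in\cG$ containing $x$, if there is one. We have $u\le v^*$ on $G$, and $\int(v^*-u)_+^p\le C\sqrt{\eta'}M$ by \eqref{eq:sumG}. Therefore
\[
\int|u-v^*|^p\le(C\sqrt{\eta'}+o(1))M .
\]

It remains to make the cells disjoint. Divide each $Q\in\cG$ of level $k$ into its subcells $Q''$ of level $k+L$. Put $Q''$ into $\cB$, with $v_{Q''}=v_Q$, if it meets no member of $\cG$ strictly inside $Q$. These cells are disjoint and $v=v^*$ on them. They have the two required properties by Lemma \ref{lem:gs}.

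Suppose $v(x)\ne v^*(x)$, and let $Q$ be the smallest member of $\cG$ containing $x$. The subcell $Q''\ni x$ meets a member $Q'\subsetneq Q$ of $\cG$, which we take maximal. Since $x\notin Q'$, we have $Q'\subset Q''$. The cell $Q'$ determines $Q$, its smallest strict ancestor in $\cG$, and so determines $Q''$. Moreover $|Q|v_Q^p\asymp\delta^{-p}\tau^{k\gamma}$, whence $|Q''|v_Q^p\le Cm^{-L}|Q'|v_{Q'}^p$. By \eqref{eq:sumG}, $\int|v-v^*|^p\le Cm^{-L}M$.
\end{proof}

\subsection{Bohr's asymptotics via Dirichlet--Neumann bracketing}

\begin{proposition}\label{prop:suff}
Condition $(Z_\gamma)$ implies Bohr's formula of order $\gamma$ at all couplings.
\end{proposition}

\begin{proof}
Fix $c>0$ and a small $\eps>0$. Assumption \ref{ass:Weyl} integrates to the same statement of order $1$. Choose $\Lambda$ large, then $\eta$ from Lemma \ref{lem:obst} with $Y=c\tau\Lambda$. Apply Proposition \ref{prop:box} with $\int|u-v|^p\le\eps'M$.

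On $Q\in\cB$ we have $U\ge v_Q-(v_Q-U)_+$. By (C2), Lemma \ref{lem:obst} and Assumption \ref{ass:Weyl},
\[
\cN_\gamma(cU)\ge(1-\eps)\sum_{Q\in\cB}|Q|\,W_\gamma((1-\eps)cv_Q)=(1-\eps)\int W_\gamma((1-\eps)cv).
\]
Next, $U\le v+(u-v)_+$. By \eqref{eq:split}, (C1), Assumption \ref{ass:Weyl} and Lemma \ref{lem:CLR}(b),
\begin{align*}
\cN_\gamma(cU-2\eps s_*)&\le\cN_\gamma\Big(\frac{cv}{1-\eps}\Big)+\cN_\gamma\Big(\frac{c(u-v)_+}{\eps}-2s_*\Big)\\
&\le(1+\eps)\int W_\gamma((1+3\eps)cv)+C(c/\eps)^p\eps'M .
\end{align*}
For $y,y'\ge0$ we have $W_\gamma(y)\le W_\gamma((1+\eps)y')+C_\eps|y-y'|^p$, as one sees by considering $y\le(1+\eps)y'$ and its negation. This lets us replace $v$ by $u$ in both bounds, at the cost of a factor $1+\eps$ in the argument and an error $C_\eps c^p\eps'M$. Choose $\eps'$ small. If $k_0=0$, remove the shift $2\eps s_*$ by \eqref{eq:shift}.
\end{proof}

\section{Necessity of the condition}\label{sec:nec}

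At a small coupling the wavelength is long, and the operator sees only local averages of the potential. By Jensen's inequality, averaging strictly lowers the classical prediction unless the potential was already locally constant. We now make this precise.

\subsection{Homogenization}

\begin{lemma}\label{lem:hom}
Given $A\ge1$ and $\sigma\in(0,1)$, there are an integer $D\ge1$ and a constant $C'$ with the following property. If $l-D\ge k_0$, $0\le h\le A\tau^l$ and $s\ge0$, then
\[
n(h-s-\sigma\tau^l)\le(1+\sigma)\int W(E_{l-D}h-s)+C'\tau^{l(\theta-2)}\|E_{l+D}h-E_{l-D}h\|_2^2 .
\]
\end{lemma}

\begin{proof}
Put $t=\tau^l$, $\eta=\sigma/(8A)$ and $h'=h-E_{l+D}h$. Since $\int h'(E_{l+D}f)^2=0$, inequality \eqref{eq:P} gives, for large $D$,
\[
\int h'f^2\le2At\,\|f-E_{l+D}f\|_2\|f\|_2\le\eta\,\cE(f)+\eta t\|f\|_2^2 .
\]
So the left side of the lemma is at most $n(h'')$, where $h''=(E_{l+D}h-s-\sigma t+\eta t)/(1-\eta)$. We bound $n(h'')$ by Neumann bracketing on $\cQ_{l-D}$.

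Consider a cell $Q$ on which $|E_{l+D}h-E_{l-D}h|\le\eta t$, and put $y=\av hQ-s\le At$. If $y<\sigma t/2$, then $h''<0$ on $Q$, and $Q$ contributes nothing. Otherwise
\[
h''\le\frac{y-3\sigma t/4}{1-\eta}\le\frac{(1-6\eta)y}{1-\eta}\le(1-\eta)y\quad\text{on }Q .
\]
For large $D$, Assumption \ref{ass:Weyl} then bounds the contribution of $Q$ by
\[
N^\vee((1-\eta)\tau^{D-l}y)\le(1+\eta)|Q|W(y).
\]
Every other cell contributes at most $N^\vee(2A\tau^D)$. The number of those cells is at most $m^{l+D}(\eta t)^{-2}\|E_{l+D}h-E_{l-D}h\|_2^2$.
\end{proof}

\subsection{Separation of energy scales}

Let $w=U_-$, so that $U=u-w$. For integers $L\ge1$, $J>2L$ and $b_0$, and for $i\in\mathbb Z$, put
\[
b_i=b_0+iJ,\qquad t_i=\tau^{b_i-L},\qquad u_i=u\,\one\{\tau^Lt_i\le u<\tau^{-L}t_{i+1}\},\qquad u'=u-\sum_iu_i .
\]
Averaging over $b_0\in\{0,\dots,J-1\}$ shows that for each $\lambda$ we can choose $b_0$ with $\int(u')^p\le(2L/J)M$. We always do so.

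\begin{lemma}\label{lem:layers}
Let $\eps>0$ be small and $\beta=1+10\eps$. There are $L$ and $J$, depending only on $\eps$, such that the following holds for all $\lambda$ and all $c>0$. Put $h_i=u_i-w/2-\eps t_i/2$. If $\gamma=0$, then
\[
n(cU)\le\sum_in(\beta ch_i)+\eps c^pM .
\]
If $\gamma=1$ and $cs_0\ge s_*$, then
\[
\cN_1(c(U-s_0))\le\beta c\sum_{i:\,t_{i+1}>s_0}\int_0^{t_{i+1}}n(\beta c(h_i-s))\,ds+\eps c^pM .
\]
\end{lemma}

\begin{proof}
In both cases we take $L$ large, and then $J$ large.

\emph{Case $\gamma=1$.} The left side is $c\int_{s_0}^\infty n(c(U-s))\,ds$. For $s\in[t_i,t_{i+1})$ put $r_s=(u-u_i)\one\{u>\eps s\}$. Then
\[
U-s\le\big(u_i-w-(1-2\eps)s\big)+(r_s-\eps s).
\]
Fix $\max(1,\theta)<q<p$. By \eqref{eq:split} and Lemma \ref{lem:CLR}(a), for $s\ge s_0$,
\[
n(c(U-s))\le n\big(\beta c(h_i-(1-3\eps)s)\big)+Cc^\theta\eps^{-q}s^{\theta-q}\int r_s^q .
\]
The first term integrates to the required sum. For the second, suppose $r_s(x)\ne0$, so that $s<u(x)/\eps$. If $u_{i'}(x)>0$ for some $i'$, then $i'\ne i$. Also $s<t_{i'+1}$, provided $\tau^{-L}\le\eps$. Hence $s<t_{i'}\le\tau^{-L}u(x)$. It follows that
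\[
\int_0^\infty s^{\theta-q}\int r_s^q\,d\mu\,ds\le C\tau^{-L(p-q)}M+C\eps^{q-p}\int(u')^p ,
\]
which is as small a multiple of $M$ as we wish.

\emph{Case $\gamma=0$.} The operator $H=-\Delta+cw$ is injective by \eqref{eq:P}. Let $\nu(s,B)$ count the singular values of $B$ exceeding $s$. The Birman--Schwinger principle says that $\nu(s,r^{1/2}H^{-1/2})=n(s^{-2}r-cw)$. In particular $n(cU)=\nu(1,B)$, where $B=(cu)^{1/2}H^{-1/2}$.

Write $B=B^0+B^++B^-+B'$. Here $B'=(cu')^{1/2}H^{-1/2}$, and $B^0$, $B^+$, $B^-$ are the sums $\sum_i(cu_i)^{1/2}H^{-1/2}\one_{I_i}(H)$ with, respectively,
\[
I_i=[ct_i,ct_{i+1}),\qquad I_i=[ct_{i+1},\infty),\qquad I_i=(0,ct_i).
\]
The $u_i$ have disjoint supports. Therefore
\[
\|B^+f\|_2^2\le\tau^{-L}\sum_ict_{i+1}\big(H^{-1}\one_{[ct_{i+1},\infty)}(H)f,f\big)\le C\tau^{-L}\|f\|_2^2 .
\]
Apply Lemma \ref{lem:CLR}(c) to dyadic pieces of $(0,ct_i)$. Since $\theta>1$, this gives
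\[
\|B^-\|_{\rm HS}^2\le C\sum_i(ct_i)^{\theta-1}\int cu_i\le C\tau^{-L(\theta-1)}c^\theta M .
\]
Lemma \ref{lem:CLR}(a) gives $\nu(\eps,B')\le C\eps^{-2\theta}c^\theta(L/J)M$. By Ky Fan's inequality,
\[
\nu(1,B)\le\nu(1-3\eps,B^0)+\eps c^\theta M .
\]
Finally, $B^0$ is an orthogonal direct sum over $i$. On the spectral subspace of $[ct_i,ct_{i+1})$ we have $H\ge(H+\eps ct_i)/(1+\eps)$. So the $i$th summand has at most $n(\beta cu_i-cw-\eps ct_i)\le n(\beta ch_i)$ singular values above $1-3\eps$.
\end{proof}

\subsection{The converse to Bohr's formula}

\begin{proposition}\label{prop:nec}
If the lower bound in \eqref{eq:Bohr} holds for $cV$ for all sufficiently small $c>0$, then $V$ satisfies $(Z_\gamma)$.
\end{proposition}

\begin{proof}
Fix $\delta>0$ and a small $\eps>0$, and take $\beta,L,J$ from Lemma \ref{lem:layers}. Below, $C$ is independent of $\eps$, while $C'$ may depend on $\eps$. Neither depends on $\lambda$ or $c$. Put $j=\lfloor\log_\tau\delta\rfloor$, and fix
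\[
T\ge m^J\max(1,32C_P\tau^{J-j}).
\]
If $k_0=-\infty$, let $s_0=0$. If $k_0=0$, let $s_0$ be a large constant, specified in Step 2, and keep only the indices $i$ with $t_{i+1}>s_0$.

\emph{Step 1: replacing $w$ by ground state energies.} Let $e_i$ equal $e_Q^T(w/2)$ on each $Q\in\cQ_{b_i+j}$, and put $\tilde u_i=(u_i-e_i)_+$. If $\beta cT\le\eps$, then (C1) gives
\[
\eps\,\cE(f)+\beta c\int\frac w2f^2\ge\beta c\int e_if^2 .
\]
With $\beta'=\beta/(1-\eps)\le2$, it follows that
\begin{equation}\label{eq:soft}
n(\beta c(h_i-s))\le n\big(\beta'c(\tilde u_i-s-\eps t_i/2)\big).
\end{equation}
Note that $\tilde u_i$ does not depend on $c$.

\emph{Step 2: choice of the coupling.} Take $D$ from Lemma \ref{lem:hom} with $A=2\tau^{J+1}$ and $\sigma=\eps\tau^{-L}/2$. Consider $R$ integers
\[
\ell\in\{\ell_0,\ \ell_0+2D,\ \dots,\ \ell_0+2D(R-1)\}.
\]
Here $\ell_0\ge-j$ is so large that every $c\le\tau^{1-\ell_0}$ satisfies $\beta cT\le\eps$ and the hypothesis of the proposition. The number $R$ will depend only on $\eps$. If $k_0=0$, choose $s_0$ so large that $s_0\tau^{-\ell}\ge1$ and $b_i-\ell-D\ge0$ for all these $\ell$ and all retained $i$.

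For $c\in[\tau^{-\ell},\tau^{1-\ell}]$, apply Lemma \ref{lem:hom} with $l=b_i-\ell$ and $h=\beta'c\tilde u_i$. Combined with Lemma \ref{lem:layers} and \eqref{eq:soft}, it gives for both values of $\gamma$
\begin{equation}\label{eq:upper}
\cN_\gamma(c(U-s_0))\le(1+\eps)\sum_i\int W_\gamma\big(\beta'c\,E_{b_i-\ell-D}\tilde u_i\big)+\eps c^pM+C'c^pS_\ell ,
\end{equation}
where
\[
S_\ell=\sum_i\tau^{b_i(p-2)}\|E_{b_i-\ell+D}\tilde u_i-E_{b_i-\ell-D}\tilde u_i\|_2^2 .
\]
Martingale increments are orthogonal, so
\[
\sum_\ell S_\ell\le\sum_i\tau^{b_i(p-2)}\|u_i\|_2^2\le C'M .
\]
If $R$ is large, then for each $\lambda$ one of our $\ell$ makes the last term of \eqref{eq:upper} at most $\eps c^pM$.

\emph{Step 3: averaging over one period.} For $y\ge0$ and $c_0>0$,
\[
\int_{c_0}^{\tau c_0}W_\gamma(cy)\,\frac{dc}{c^{p+1}}=\kappa y^p,\qquad\text{where }\ \kappa=\int_1^\tau W_\gamma(c)\,\frac{dc}{c^{p+1}}>0 .
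\]
Integrate \eqref{eq:upper} against $c^{-p-1}dc$ over $[\tau^{-\ell},\tau^{1-\ell}]$. For each fixed $c$ and large $\lambda$, the hypothesis bounds the left side of \eqref{eq:upper} below by $(1-\eps)\int W_\gamma((1-\eps)c(U-s_0))$. This quantity is at most $Cc^pM$, and there are finitely many $\ell$. By dominated convergence, the integrated left side is at least
\[
(1-C\eps)\kappa M_\gamma(\lambda-s_0)-o(M).
\]
Moreover $M_\gamma(\lambda-s_0)\sim M$. Since $b_i-\ell-D\le b_i+j$, Jensen's inequality now gives, for large $\lambda$,
\begin{equation}\label{eq:Jensen}
\sum_i\ \sum_{Q\in\cQ_{b_i+j}}|Q|\,\av{\tilde u_i}Q^{\,p}\ge(1-C\eps)M .
\end{equation}

\emph{Step 4: near equality in Jensen's inequality.} For a pair $(i,Q)$ in this sum, put $\bar u=\av{u_i^p}Q^{1/p}$. Then $\av{\tilde u_i}Q\le\bar u$ and $\sum|Q|\bar u^p\le M$. Call the pair \emph{good} if $\bar u>0$ and $\av{\tilde u_i}Q\ge(1-\sqrt\eps)\bar u$. By \eqref{eq:Jensen},
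\begin{equation}\label{eq:good}
\sum_{\rm good}|Q|\bar u^p\ge(1-C\sqrt\eps)M .
\end{equation}

Fix a good pair. Since $\av{u_i}Q\ge(1-\sqrt\eps)\bar u$, uniform convexity of $L^p$ gives
\[
\av{|u_i-\bar u|^p}Q^{1/p}\le\omega\bar u .
\]
Here $\omega$ depends only on $\eps$ and $p$, tends to $0$ with $\eps$, and may be taken at least $3\sqrt\eps$. In particular $u_i\ge\bar u/2$ on half of $Q$. Since $\av{\min(u_i,e_i)}Q=\av{u_i-\tilde u_i}Q\le\sqrt\eps\,\bar u$, we obtain $e_Q^T(w/2)\le2\sqrt\eps\,\bar u<\omega\bar u$.

Take $\phi$ from Lemma \ref{lem:gs} with $e=\omega\bar u\le\tau^{b_i+J}$. By the choice of $T$, every cell $Q'\subset Q$ of level at most $b_i+j+J$ satisfies
\[
\av{\phi^2}{Q'}\ge\tfrac12,\qquad \cE_{Q'}(\phi)\le\omega\bar u|Q'| .
\]
The function $\Phi=w\phi^2+|u_i-\bar u|$ has $\av\Phi Q\le3\omega\bar u$. By Doob's weak maximal inequality, there is a set $S\subset Q$ with $\mu(S)\le C\sqrt\omega|Q|$ and the following property. For $x\in Q\setminus S$, the value $\Phi(x)$ and all means of $\Phi$ over subcells of $Q$ containing $x$ are at most $\sqrt\omega\,\bar u$.

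For such $x$ we have $u(x)=u_i(x)\ge\bar u/2$. Hence $Q'=Q(x,\delta u(x))$ has level between $b_i+j$ and $b_i+j+J$. On $Q'$,
\[
(V-V(x))_+=(u(x)-U)_+\le w+|u_i-\bar u|+\sqrt\omega\,\bar u .
\]
Using $\phi$ as a test function on $Q'$, we find
\[
z(x,\delta u(x))\le2(\omega+2\sqrt\omega)\bar u\le12\sqrt\omega\,u(x).
\]
Also $\int_Su_i^p\le C\sqrt\omega\,|Q|\bar u^p$. By \eqref{eq:good}, the last bound on $z$ therefore holds on a set carrying at least $(1-C\sqrt\omega)M$ of $\int u^p$. Since $\omega\to0$ as $\eps\to0$, this is $(Z_\gamma)$.
\end{proof}

Propositions \ref{prop:suff} and \ref{prop:nec} prove Theorem \ref{thm:int} and case (i) of Theorem \ref{thm:main}.

\section{Bohr's formula and the growth of the distribution function}\label{sec:dist}

Multiplying $y$ by $\tau$ raises $\lfloor\log_\tau y\rfloor$ by one. This has a consequence that we use repeatedly.
\begin{itemize}
\item[$(*)$] If $y/y'$ stays in a compact subset of $(0,\infty)$, then $z(x,y)=z(x,\delta'y')$ for some $\delta'$ in a fixed finite set of powers of $\tau$.
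\end{itemize}

\subsection{Tempered potentials}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Write $a=a(\lambda)$. From \eqref{eq:temp} we get
\begin{equation}\label{eq:temp2}
a^\theta F(\lambda+a/2)\le CM_0(\lambda),\qquad M_1(\lambda)\le CaM_0(\lambda).
\end{equation}
Since $M_0(\lambda)\le\lambda^\theta F(\lambda)$, also $a\le C\lambda$. Temperedness is preserved under $V\mapsto cV$. By Theorem \ref{thm:int}, it suffices to show that the formulas of orders $0$ and $1$ are equivalent, and that $(Z_0)$ and $(Z_1)$ are equivalent.

Order $0$ implies order $1$ by integration. Conversely, assume $N_1\sim g_1$, and let $h=\sigma a$ with $\sigma$ small. Both $N_0$ and $g_0$ are nondecreasing, and they integrate to $N_1$ and $g_1$. Taking difference quotients and using \eqref{eq:temp},
\[
g_0(V,\lambda-h)-o(M_0)\le N_0(V,\lambda)\le g_0(V,\lambda+h)+o(M_0).
\]
Where $U\ge h/\eps$ we have $(1-\eps)U\le U\pm h\le(1+\eps)U$. The remaining points contribute at most
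\[
C(h/\eps)^\theta F(\lambda+h)\le C(\sigma/\eps)^\theta M_0
\]
to each of $g_0(V,\lambda\pm h)$ and $g_0^{1\pm\eps}(V,\lambda)$. Choosing $\sigma$ small gives \eqref{eq:Bohr}.

Assume $(Z_1)$. By \eqref{eq:temp2}, the set $\{u\le\sigma a\}$ carries at most $C\sigma^\theta M_0$ of $\int u^\theta$. Off this set $u^\theta/M_0\le C\sigma^{-1}u^{\theta+1}/M_1$. Hence $(Z_0)$ holds.

Assume $(Z_0)$. We have
\[
u(x)^{\theta+1}\le2(\theta+1)\int_{\lambda-u(x)/2}^\lambda(\lambda'-V(x))^\theta\,d\lambda' .
\]
Suppose $x$ lies in the exceptional set for $(\lambda,\delta,\eps)$. By $(*)$, for each $\lambda'$ in this range it lies in the exceptional set for $(\lambda',\delta',\eps)$, with $\delta'$ in a fixed finite set. So the integral in $(Z_1)$ is $o(\int_0^\lambda M_0)=o(M_1)$.
\end{proof}

\subsection{Doubling potentials}

\begin{proof}[Proof of Theorem \ref{thm:doubling}, parts (a)--(c)]
Here $M_\gamma\asymp\lambda^{\theta+\gamma}F(\lambda)$. So $V$ is tempered, and $M_1(\lambda+1)\sim M_1(\lambda)$ holds automatically. Thus (a) is equivalent to $(Z_0)$.

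To derive $(Z_0)$ from (b), discard the set $\{u\le\sigma\lambda\}$, which carries at most $C\sigma^\theta M_0$, and use $(*)$. To derive (b), apply $(Z_0)$ at energy $2\lambda$. On $\{V\le\lambda\}$ we have $2\lambda-V\in[\lambda,2\lambda]$, so $(*)$ applies again.

Testing with constants gives $e_Q(w)\le\av wQ$, so (c) implies (b). Let $\theta<1$ and $Q\in\cQ_k$. By \eqref{eq:P}, on $Q$ and for $l\ge k$,
\[
\|E_{l+1}f-E_lf\|_\infty^2\le C(m/\tau)^l\cE_Q(f).
\]
Summing gives $\|f-\av fQ\|_\infty^2\le C\tau^{-k}\cE_Q(f)/|Q|$. Hence if $e_Q(w)<e$ and $e/\tau^k$ is small, the function $\phi$ of Lemma \ref{lem:gs} is at least $1/2$ on $Q$. Then $\av wQ\le4e$, and so (b) implies (c).
\end{proof}

\begin{lemma}\label{lem:exact}
Let $V$ be doubling, and suppose that
\begin{equation}\label{eq:nonconc}
\lim_{\eps\downarrow0}\ \limsup_{\lambda\to\infty}\ \sup_{s\le\lambda}\frac{F(s+\eps\lambda)-F(s)}{F(\lambda)}=0 .
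\end{equation}
Then \eqref{eq:Bohr} with $\gamma=0$ is equivalent to $N_0\sim g_0$.
\end{lemma}

\begin{proof}
We have $g_0^\rho(V,\lambda)=\int F(\lambda-y/\rho)\,dW(y)$. For small $\eps$ it follows that
\[
g_0^{1+\eps}-g_0^{1-\eps}\le W(2\lambda)\sup_{s\le\lambda}\big[F(s+3\eps\lambda)-F(s)\big].
\]
Finally $g_0\asymp W(2\lambda)F(\lambda)$.
\end{proof}

\begin{remark}\label{rem:CMT}
For doubling $V$, condition \eqref{eq:CMT} implies (b). Indeed, let $V^\wedge$ and $V^\vee$ be the supremum and infimum of $V$ on cells of level $0$. Then $z(x,y)\le V^\wedge(x)-V^\vee(x)$ for $y\ge1$, and
\[
\int\big[\min(V^\wedge,2\lambda)-\min(V^\vee,2\lambda)\big]\,d\mu=\int_0^{2\lambda}(F^\vee-F^\wedge)=o(\lambda F(\lambda)).
\]
Condition \eqref{eq:CMT} controls $V$ uniformly on cells of unit size, whereas (b) concerns only cells of the size of a wavelength. The stronger control has one advantage: for doubling $V$, the bracketing in \cite{CMT} gives $N_0\sim g_0$ without \eqref{eq:nonconc}. With no growth hypothesis, however, \eqref{eq:CMT} does not imply Bohr's formula; see Example \ref{ex:CMT}.
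\end{remark}

\section{Laplace transform and a single coupling in $\R^d$}\label{sec:Laplace}

Here $K=[0,1]^d$ and the cells are the dyadic cubes. Thus $m=2^d$, $\tau=4$, $k_0=-\infty$ and $W(y)=(2\pi)^{-d}\omega_dy_+^{d/2}$.

\begin{proof}[Proof of Theorem \ref{thm:doubling}, part (d)]
Since $W$ is continuous, (a) implies (d). We show that (d) implies (b). Put $t=1/\lambda$ and $Z=\int e^{-tV}$. By doubling, $Z\asymp F(\lambda)$. Taking Laplace transforms in \eqref{eq:classical} gives
\[
{\rm Tr}\,e^{-t(-\Delta+V)}\sim(4\pi t)^{-d/2}Z .
\]

Let $\mathbb L$ be the measure on loops $\xi:[0,t]\to\R^d$ obtained by choosing $\xi_0$ according to Lebesgue measure and running a Brownian bridge with generator $\Delta$. It is invariant under rotations of time. Put $Y_s=tV(\xi_s)$, and let $\bar Y$ be the time average of $Y_s$. By the Feynman--Kac formula \cite{Simon}, the trace asymptotics say that
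\[
\mathbb L[e^{-\bar Y}]\sim Z=\mathbb L[e^{-Y_0}].
\]

Let $\chi(y)=e^{-y}-1+y\ge0$. Rotation invariance gives $\mathbb L[e^{-\bar Y}(Y_s-\bar Y)]=0$. The terms are integrable, since $\mathbb L[e^{-\bar Y/2}]\le\int e^{-tV/2}<\infty$ by Jensen's inequality. Hence, for every $s$,
\[
\mathbb L\big[e^{-\bar Y}\chi(Y_s-\bar Y)\big]=Z-\mathbb L[e^{-\bar Y}]=o(Z).
\]
Work under the probability measure $Z^{-1}e^{-Y_0}\mathbb L$. The function $e^y\chi(y)$ is bounded below outside each neighborhood of $0$, so the case $s=0$ shows that $Y_0-\bar Y\to0$ in probability. Averaging over $s$, and using $|y|\le\eta+C_\eta\chi(y)$, shows that the time average of $|Y_s-\bar Y|$ also tends to $0$ in probability. Consequently, for each $\eta>0$ and all $x\in\{V\le\lambda\}$ outside a set of measure $o(F(\lambda))$, the bridge from $x$ satisfies
\begin{equation}\label{eq:bridge}
\mathbb P\Big\{\int_0^tw(\xi_s)\,ds>\eta\Big\}\le\eta,\qquad w=|V-V(x)| .
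\end{equation}

It remains to show that \eqref{eq:bridge}, with $\eta$ small depending on $\delta$ and $\eps$, gives $e_Q(w)\le\eps\lambda$ for $Q=Q(x,\delta\lambda)$. Rescale so that $t=1$. The side of $Q$ is then comparable to $\delta^{-1/2}$.

Reflecting Brownian motion in $Q$ with uniform initial law is $\pi(X_s)$, where $X$ is Brownian motion started uniformly in $Q$ and $\pi:\R^d\to Q$ is the folding map. With probability at least $1-\eps'$, the path $(X_s)_{s\le1/3}$ stays within a distance $R(\eps')$ of $Q$. On this event $w(\pi X_s)\le\sum_\varrho w(\varrho X_s)$, where $\varrho$ runs over a bounded number of isometries from the folding. Gaussian densities are bounded below on bounded sets. So on this event the law of each $(\varrho X_s)_{s\le1/3}$ is at most $C(\delta,\eps')$ times the law of the middle third of the bridge.

For small $\eta$, it follows from \eqref{eq:bridge} that $\int_0^{1/3}w(\pi X_s)\,ds\le\eps'$ with probability at least $1-2\eps'$. The Feynman--Kac formula on $Q$ gives
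\[
e^{-e_Q(w)/3}\ge\mathbb E\exp\Big(-\int_0^{1/3}w(\pi X_s)\,ds\Big)\ge(1-2\eps')e^{-\eps'} .
\]
Taking $\eps'$ small completes the proof.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Euclidean spaces}

The first example shows that Theorem \ref{thm:main} fails in dimension one without temperedness. The cause is that arbitrarily weak wells bind.

\begin{example}\label{ex:wells}
Put $L_0=1$, $k_n=nL_{n-1}$ and $L_n=L_{n-1}+32k_n^2$. On $\R$, let $V=0$ for $|x|<1$ and $V=n$ for $L_{n-1}\le|x|<L_n$. Then divide $[L_{n-1},L_n]$ into $k_n$ intervals of length $32k_n$, and lower $V$ to $n-1$ on a well of width $1/k_n$ at the center of each.

The tent function $f$ of height $1$ on one of these intervals has energy $1/(8k_n)$, while $\int(n-V)f^2\ge1/(4k_n)$. So $N_0(V,n)\ge k_n$. But $g_0(V,n)\le C\sqrt nL_{n-1}=o(k_n)$, and Bohr's formula fails.

Yet $(Z_0)$ holds. For $n<\lambda\le n+1$ we have $M_0(\lambda)\ge L_{n-1}$, and the wells carry $O(n^{3/2})$ of $\int u^{1/2}$. At any other point with $V(x)=i\le n$ we have $z(x,\delta u(x))=0$, unless $x$ is within $2(\delta(\lambda-i))^{-1/2}$ of $\pm L_i$. These points carry $O(\delta^{-1/2})$ for each $i$.
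\end{example}

The second example shows that \cite[Theorem 2.11]{CMT}, as stated in the arXiv version, needs an additional hypothesis.

\begin{example}\label{ex:CMT}
Put $L_n=2^{4^n}$. On $\R$, let $V=0$ for $|x|<L_1$. For $n\ge2$ and $L_{n-1}\le|x|<L_n$, let $V$ take the values $2n$ and $2n+1$ alternately on intervals of length $2^n$. With unit intervals as cells, $F^\vee/F^\wedge\to1$.

The Neumann ground state energy on one period is $2n+e_n$, where $c4^{-n}\le e_n\le1/2$. At $\lambda=2n+e_n/2$, Neumann bracketing gives $N_0\le C\sqrt nL_{n-1}$. On the other hand $g_0\ge c2^{-n}L_n$. Thus $\liminf N_0/g_0=0$.
\end{example}

\subsection{Fractafolds based on nested fractals}

For a nested fractal with its standard energy, Assumptions \ref{ass:cell} and \ref{ass:space} follow from the self-similar construction \cite{Kigami}, and Assumption \ref{ass:Weyl} follows from \cite{KL}. Blow-ups have $k_0=-\infty$ and periodic fractafolds have $k_0=0$. Since $d_s<2$, Theorem \ref{thm:doubling}(c) applies.

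\begin{proof}[Proof of Theorem \ref{thm:osc}]
We use standard facts from \cite{Str}. The functions on $SG$ with constant Laplacian form a four-dimensional space $\mathcal P$ of continuous functions. On a cell of level $k$, $V$ differs by at most $C5^{-k}$ from the harmonic function with the same boundary values. At each vertex $x$ of level $k$, the sum of $V(x')-V(x)$ over the four neighbors $x'$ is a fixed multiple of $5^{-k}$.

Choose $k$ with $5^{-k}\le\lambda<5^{1-k}$, and let $Q\in\cQ_k$ meet $\{V\le2\lambda\}$. By the minimum principle, $V\le C\lambda$ at some vertex of $Q$. The vertex equation and $V\ge0$ give the same bound at the other two vertices. Hence
\begin{equation}\label{eq:Harnack}
\sup_QV\le C\lambda .
\end{equation}
The functions $\lambda^{-1}V\circ\phi_Q$ therefore lie in a fixed compact subset of $\mathcal P$, all of whose elements have Laplacian in $[1/5,1]$. They are equicontinuous, so $z(x,\delta\lambda)=o(\lambda)$ uniformly on $\{V\le\lambda\}$. This is condition (b) of Theorem \ref{thm:doubling}.

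Next, each $f\in\mathcal P$ with $\Delta f\ne0$ has null level sets. Otherwise some set $\{f=s\}$ would have relative measure tending to $1$ in a sequence of cells. The restrictions of $f-s$ to these cells, rescaled to unit vectors of $\mathcal P$, would accumulate at a nonzero continuous function vanishing almost everywhere, which is absurd. By compactness, the fraction of $Q$ on which $|V-s|\le\eps\lambda$ tends to $0$ with $\eps$, uniformly in $Q$, $s$ and $\lambda$. The cells $Q$ under consideration have total measure at most $F(C\lambda)\le C'F(\lambda)$. So \eqref{eq:nonconc} holds, and Lemma \ref{lem:exact} gives $N_0\sim g_0$.

Now let $\mathbf i$ have period $P$, and suppose $F=O(\lambda^\theta)$. By \eqref{eq:Harnack}, $F\asymp\lambda^\theta$, so $V$ is doubling. The dilation $\Xi=\Psi_{i_1}^{-1}\circ\dots\circ\Psi_{i_P}^{-1}$ maps $SG_\infty^{\mathbf i}$ onto itself. The map $\mathcal S:V\mapsto5^{-P}V\circ\Xi$ acts on the three-dimensional affine space of solutions of $\Delta V=1$.

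We claim that the linear part of $\mathcal S$ has spectral radius less than $1$. On constants it is $5^{-P}$. On harmonic functions modulo constants, its inverse is a product of the maps $h\mapsto5h\circ\Psi_i$. Each of these is self-adjoint for the energy, with eigenvalues $3$ and $1$. The eigenlines for the eigenvalue $1$ differ for different $i$. The period contains two different letters, so the product strictly expands every nonzero vector. This proves the claim.

Hence $\mathcal S^nV\to V_*$ locally uniformly, where $V_*\ge0$ is the unique solution with $V_*\circ\Xi=5^PV_*$. Since $\mu\{\mathcal S^nV\le\lambda\}=3^{-Pn}F(5^{Pn}\lambda)$, Fatou's lemma shows that the sublevel sets of $V_*$ have finite measure. A zero of $V_*$ other than the fixed point of $\Xi$ would generate an unbounded orbit of zeros. By \eqref{eq:Harnack} for $V_*$, some sublevel set would then have infinite measure. So $V_*$ is bounded below on a compact fundamental annulus of $\Xi$, and $V/V_*\to1$ at infinity.

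The distribution function of $V_*$ is continuous and is multiplied by $3^P$ under $\lambda\mapsto5^P\lambda$. It follows that it is asymptotic to $F$, and that $g_0(V,\lambda)\sim g_0(V_*,\lambda)$. The latter function is continuous, and $g_0(V_*,5^P\lambda)=9^Pg_0(V_*,\lambda)$. Put $\Gamma(\lambda)=\lambda^{-d_s}g_0(V_*,\lambda)$.
\end{proof}

\subsection{Fractal fields}

In the gasket tiling of \cite{HK}, the plane is tiled by triangles, each carrying a copy of $SG$. The energy of a continuous function is the sum of its energies on the copies. Cells meet along whole edges, and Bohr's formula on this space is posed as an open problem in \cite{CMT}.

Let $\cF^\wedge$ consist of the functions on $SG$ vanishing on all three sides of the outer triangle. Assumptions \ref{ass:cell} and \ref{ass:space} then hold with $k_0=0$. At most $3\cdot2^n$ cells of level $n$ meet these sides. Hence
\[
N^\wedge(y)\ge(3^n-3\cdot2^n)\,N^{\rm D}(5^{-n}y),
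\]
where $N^{\rm D}\sim W$ is the counting function with Dirichlet conditions at the three corners only. Letting $y\to\infty$ and then $n\to\infty$ gives Assumption \ref{ass:Weyl}.

\begin{proposition}
Theorems \ref{thm:main}(ii), \ref{thm:doubling} and \ref{thm:int} hold on the gasket tiling. In particular, $N_0\sim g_0$ for $V=|x|^\alpha$ with any $\alpha>0$.
\end{proposition}

\begin{proof}
For this potential $F(\lambda)\sim c\lambda^{2/\alpha}$, which gives doubling and \eqref{eq:nonconc}. The oscillation of $V$ on unit cells meeting $\{V\le\lambda\}$ is $o(\lambda)$, which gives (b).
\end{proof}

\subsection{Infinite Sierpinski carpets}

Let $K$ be a generalized Sierpinski carpet with length scale factor $\ell$, and let $K_\infty=\bigcup_n\ell^nK$ carry the diffusion of \cite{BB}. The energy is self-similar, and Assumptions \ref{ass:cell} and \ref{ass:space} hold with $k_0=-\infty$; see \cite{Kajino}. The Dirichlet and Neumann heat traces have the same log-periodic leading term \cite{Hambly,Kajino}. By Remark \ref{rem:Weyl} this gives Assumption \ref{ass:Weyl}. We do not need the sharp asymptotics $N^{\rm b}\sim W$, whose absence restricted \cite{CMT} to Laplace transforms.

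\begin{proposition}
Theorems \ref{thm:main}, \ref{thm:doubling} and \ref{thm:int} hold on the infinite carpet. In particular, $N_0\sim g_0$ for $V=|x|^\alpha$ with any $\alpha>0$.
\end{proposition}

\begin{proof}
Here $F(\ell^\alpha\lambda)=mF(\lambda)$, so $V$ is doubling. Condition (b) holds as on the gasket tiling. The carpet contains the corners of its cube. Hence, in each sufficiently small cell, a given sphere misses a corner subcell of fixed relative size, and so spheres are null. Thus $F$ is continuous. Together with its scaling, this gives \eqref{eq:nonconc}, and Lemma \ref{lem:exact} applies.
\end{proof}

\end{document}
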